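\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\A{\mathbb A}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\M{\mathcal M}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Inertial manifolds for the Keller--Segel system]{Inertial manifolds for the Keller--Segel system in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $C^1$ inertial manifolds for the Keller--Segel system with logistic growth and Neumann or periodic boundary conditions. In a square, the result holds for all values of the parameters, provided that the cells and the signal diffuse at different rates. In an arbitrary rectangle, and in a three-dimensional cube with sufficiently strong logistic damping, it holds for the parabolic-elliptic system and for the fully parabolic system with fast signal diffusion. The spectral gap condition fails in all these cases. We remove the drift from the high modes by a non-local change of the dependent variables and show that the remaining cross-diffusion is non-resonant.
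\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

The global attractor of a dissipative parabolic equation usually has finite fractal dimension. This alone does not mean that the dynamics on it is that of a smooth system of ODEs, see \cite{EKZ,Z}. Such a system is available when the equation has an \emph{inertial manifold} (IM), that is, a finite-dimensional invariant manifold whose trajectories track all other trajectories exponentially fast \cite{FST}. The classical construction requires large gaps in the spectrum of the linear part. If the nonlinearity contains first derivatives, one needs
\begin{equation}\label{0.gap}
\lambda_{N+1}-\lambda_N>L\,(\lambda_N^{1/2}+\lambda_{N+1}^{1/2})
\end{equation}
for some $N$, where $L$ is the Lipschitz constant of the nonlinearity.

In this paper we study the chemotaxis system of Keller and Segel \cite{KS},
\begin{equation}\label{KS}
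\begin{cases}
\Dt u=\Delta u-\nabla\cdot(u\nabla\phi(v))+f(u,v),\\
\tau\Dt v=\Delta v-v+u,
\end{cases}
\end{equation}
in a box $\Omega=\prod_{i=1}^n(0,L_i)$, $n=2,3$, with Neumann or periodic boundary conditions. Here $u$ is the density of cells, $v$ is the concentration of the signal, and $\phi$, $f$ are smooth. The parameter $\tau\ge0$ is the ratio of the diffusion rates of the cells and of the signal. The main example is
\begin{equation}\label{logistic}
\phi(v)=\chi v,\qquad f(u,v)=ru-\mu u^2,\qquad \chi,\mu>0,\quad r\ge0.
\end{equation}
Its non-negative solutions are bounded if $n=2$, and also if $n=3$ and $\mu/\chi$ is large enough \cite{OTYM,TW,W}. In two dimensions there is an exponential attractor \cite{OTYM}, the dimension of the attractor can be large \cite{ATEYM}, and chaotic dynamics is observed numerically already on an interval \cite{PH}. To the best of our knowledge, no IM has been constructed for this system in dimension $n\ge2$.

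There are two obstacles. The first is the drift $\nabla\phi(v)\cdot\nabla u$, which calls for \eqref{0.gap}. The gaps of the Laplacian are only $O(\lambda_N^{1/4})$ in a rectangle, and they are bounded in a cube. The second is the cross-diffusion term $u\phi'(v)\Delta v$, which has the same order as the leading part.

In one space dimension, condition \eqref{0.gap} was circumvented by Kostianko and Zelik \cite{KZ1,KZ2}; for more recent work in this dimension see \cite{Ku}. They multiply the unknown by an integrating factor. Their key observation is that the advection need not be cancelled exactly, and this freedom lets them put a spectral projector into the change of variables. Exact integrating factors had been used earlier by Vukadinovi\'c for the Smoluchowski and Burgers equations \cite{V1,V2}. A different tool is the spatial averaging principle of Mallet-Paret and Sell \cite{MS}, see also \cite{KLSZ}. It works in a cube, but for nonlinearities of order zero and, as a rule, for scalar equations.

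Our starting point is the idea of \cite{KZ1}. The drift in \eqref{KS} is a gradient, so it has the classical integrating factor $e^{-\phi(v)/2}$ in every dimension. But $v$ depends on $u$, and there is no reason for the map $u\mapsto e^{-\phi(v)/2}u$ to be injective. We therefore cancel the drift on the high modes only and set
\begin{equation}\label{0.change}
w=P_Ku+Q_K\big(e^{-\phi(v)/2}u\big),\qquad y=(1-\Delta)v-\frac u{1-\tau},
\end{equation}
where $P_K$ is a spectral projector of the Laplacian, $Q_K=1-P_K$ and $K\gg1$. This map is a diffeomorphism, and it makes the leading part diagonal.

The new system still contains a large first order term, which couples $y$ to $w$. This term is non-resonant: since $\tau\ne1$, modes of $w$ and $y$ with the same decay rate have very different frequencies, and a smooth coefficient hardly connects them. When the spectrum has no long gaps, we also use spatial averaging for $w$ and absorb the resulting mean value into a change of time. Our main result is the following.

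\begin{theorem}\label{Th.main}
Let $\phi$ and $f$ be given by \eqref{logistic}, and let one of the following hold:

1. $n=2$, the number $L_1^2/L_2^2$ is rational, and $\tau\ge0$, $\tau\ne1$.

2. $n=2$, the rectangle is arbitrary, and $0\le\tau\le\tau_0$.

3. $n=3$, $\Omega$ is a cube, and either $\tau=0$, $\mu>\chi/3$, or $0<\tau\le\tau_0$, $\mu>\mu_0\chi$.

\noindent Here $\tau_0=\tau_0(\chi,r,\mu,\Omega)>0$ and $\mu_0=\mu_0(\Omega)$. Then, for every $\beta>0$, system \eqref{KS} has a finite-dimensional locally invariant $C^1$-manifold which contains the global attractor of the non-negative solutions. Every non-negative solution approaches a solution lying on this manifold at the rate $e^{-\beta t}$. On the manifold, \eqref{KS} is a system of ODEs with a $C^1$ right-hand side.
\end{theorem}

The paper is organized as follows. The map \eqref{0.change} is studied in Section \ref{s1}, and the equations for $w$ and $y$ in Section \ref{s2}. An abstract theorem on IMs is proved in Section \ref{s3}. Its assumptions are verified in Section \ref{s4} for arbitrary smooth $\phi$ and $f$. In Section \ref{s5} we deduce Theorem \ref{Th.main} and treat systems with several species and signals.

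The case $\tau=1$ is not covered, and Remark \ref{Rem.equal} shows that manifolds of the type built here need not exist for it. We also leave open the case of large $\tau$ in a cube or in an irrational rectangle.

\section{The Auxiliary Diffeomorphism}\label{s1}

In this section we show that \eqref{0.change} is invertible and compute the derivative of the inverse.

In the Neumann case we identify functions with their even $2L_i$-periodic extensions. All our equations preserve evenness, so in both cases we work on a flat torus, whose dual lattice is denoted by $\Gamma$. Let $A=1-\Delta$ and $H^\sigma=D(A^{\sigma/2})$, with the norm $\|\cdot\|_\sigma$, and let $\|\cdot\|$ be the $L^2$-norm. Since $n\le3$, we have $H^2\subset C$ and $H^3\subset C^1$. For $\sigma\ge2$, superposition with a smooth function is a smooth map of $H^\sigma$ which is bounded on bounded sets, and elements of $H^\sigma$ are multipliers in $H^{\sigma'}$ for $|\sigma'|\le\sigma$.

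The phase space is $\Phi=L^2\times H^2$. If $\tau=0$, then $v=A^{-1}u$ and we take $\Phi=L^2$. Solutions are assumed to be continuous in $H^3\times H^5$ and $C^1$ in $\Phi$. We are interested in solutions which stay in the set
\begin{equation}\label{1.B}
\B_R:=\{(u,v):\ \|u\|_5\le R,\ \ \|u-Av\|_5\le\tau R\}.
\end{equation}
For $\tau>0$ the second inequality says that $\|\Dt v\|_5\le R$. On $\B_R$ we have $\|v\|_7\le(1+\tau)R$. We change $\phi$ outside an open interval containing the closure of the set of values of all such $v$, and assume from now on that $\phi$ has compact support.

Constants $C$ may depend on $R,\phi,f,\Omega$, but they are uniform in $\tau\in[0,1/4]$. Any other $\tau\ne1$ is regarded as fixed. Constants $C_\tau$ may depend on $\tau$ in all cases.

Let $P_K$ be the spectral projector of $A$ for the interval $[1,K]$, and put
$$
\psi=\phi/2,\qquad a=e^{-\psi(v)},\qquad c=(1-\tau)^{-1}.
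$$
We define $E(u,v)=U=(w,y)$ by
\begin{equation}\label{1.E}
w=P_Ku+Q_K(au),\qquad y=Av-cu.
\end{equation}
If $\tau=0$, then $y=0$ and this component is omitted everywhere. Since $y=(Av-u)-c\tau u$, there is $R_1\le C$, independent of $K$, such that
\begin{equation}\label{1.R}
\|w\|_5\le R_1/2,\qquad \|y\|_5\le\tau R_1/2\qquad\text{on }E(\B_R).
\end{equation}
We set $C_0=3(\operatorname{Tr}A^{-2})^{1/2}$, which is finite for $n\le3$, and
$$
\D:=\{(w,y):\ \|w\|_3<C_0R_1,\ \ \|y\|_3<C_0\tau R_1\}.
$$

\begin{lemma}\label{Lem.diff}
There is $K\le C$ such that every $U\in L^2$ with $\|w\|<C_0R_1$ has exactly one preimage $(u,v)\in\Phi$. On this set the map $E^{-1}$ is smooth and Lipschitz continuous from $L^2$ to $\Phi$. For $2\le\sigma\le5$, the map $U\mapsto u$ is also smooth in $H^\sigma$ and bounded on bounded sets.
\end{lemma}

\begin{proof}
We have $v=A^{-1}(y+cu)$, so only $u$ has to be found. The factor $a$ satisfies $a_0\le a\le a_0^{-1}$, where $a_0>0$ depends only on $\phi$. For any fixed function $a$ with these bounds, $Q_KaQ_K\ge a_0$ on $Q_KL^2$. Hence the first equation in \eqref{1.E} has a unique solution $u=L_aw$, and $\|L_a\|\le C$ uniformly in $K$. Moreover,
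$$
L_{a_1}w-L_{a_2}w=-L_{a_1}Q_K\big((a_1-a_2)L_{a_2}w\big).
$$
The Cauchy--Schwarz inequality for Fourier series gives
\begin{equation}\label{1.tail}
\|A^{-1}Q_K\xi\|_{L^\infty}\le CK^{-1/4}\|\xi\|.
\end{equation}
Therefore the map $u\mapsto L_{a(u)}w$ of the affine space $P_Kw+Q_KL^2$ into itself has Lipschitz constant at most $CK^{-1/4}\|w\|$. For large $K$ it is a contraction. This gives existence, uniqueness and the bound $\|u\|\le C$.

The derivative of $w$ with respect to $u$, for fixed $y$, is
$$
J\xi=P_K\xi+Q_K\big(a\xi-c\psi'(v)au\,A^{-1}\xi\big).
$$
It is triangular with respect to $P_KL^2\oplus Q_KL^2$. By \eqref{1.tail}, the quadratic form of its second diagonal block is at least $a_0/2$ for large $K$. Thus $\|J^{-1}\|\le C$, and the implicit function theorem gives smoothness and Lipschitz continuity. Finally,
$$
u=a^{-1}\big(Q_Kw+P_K(au)\big),
$$
and $a$ is two derivatives smoother than $(u,y)$. Iterating this formula at most three times, we obtain the last assertion.
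\end{proof}

From now on $K$ is fixed. We call a family of operators depending on $U\in\D$ \emph{smoothing} if it is bounded in $\mathcal L(H^{-1},L^2)$ and continuous in $U\in H^3$. A tilde denotes the derivative with respect to $U$ in the direction $\xi=(\xi_1,\xi_2)$.

\begin{lemma}\label{Lem.der}
On $\D$ we have $\tilde u=a^{-1}\xi_1+S_0\xi$, where $S_0$ is smoothing with norm at most $C$. In particular,
\begin{equation}\label{1.der}
\|\tilde u\|_{-1}+\|\tilde v\|_1\le C\|\xi\|_{-1},\qquad \|\tilde u\|+\|\tilde v\|_2\le C\|\xi\|.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{1.E}, we get $\xi_1=J\tilde u+T_2\xi_2$ and $J=a+T_1$, where
$$
T_2=-Q_K\psi'(v)auA^{-1},\qquad T_1=P_K(1-a)+cT_2
$$
are smoothing. It remains to use the identity $J^{-1}=a^{-1}-J^{-1}T_1a^{-1}$ and the formula $\tilde v=A^{-1}(\xi_2+c\tilde u)$.
\end{proof}

\section{Transforming the System}\label{s2}

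We now write \eqref{KS} in the new variables and describe the derivative of the new nonlinearity. Put
$$
N=-\nabla\cdot(u\nabla\phi(v))+f(u,v),
$$
so that $\Dt u=\Delta u+N$. Substituting $u=e^{\psi(v)}z$, we see that the terms with $\nabla z$ cancel:
\begin{equation}\label{2.z}
\Dt z-\Delta z=af-z\big(\Dt\psi(v)+\Delta\psi(v)+|\nabla\psi(v)|^2\big).
\end{equation}
Here $\Delta v=v-y-cu$ and $\Dt v=V$, where
$$
V=-y/\tau-cu\quad(\tau>0),\qquad V=-u+A^{-1}(u+N)\quad(\tau=0).
$$
Hence the right-hand side of \eqref{2.z} equals
\begin{equation}\label{2.F}
F=af-au\Big(\psi'(v)(V+v-y-cu)+\big(\psi''(v)+\psi'(v)^2\big)|\nabla v|^2\Big).
\end{equation}
Using also that $\Dt y=AV-c(u-Au+N)$ for $\tau>0$, we arrive at
\begin{equation}\label{2.sys}
\begin{cases}
\Dt w+Aw=\F_1(U):=w+P_KN+Q_KF,\\
\Dt y+\tau^{-1}Ay=\F_2(U):=-c(u+N),
\end{cases}
\end{equation}
where $(u,v)=E^{-1}(U)$. Since $E$ is a diffeomorphism, \eqref{2.sys} is equivalent to \eqref{KS} as long as $U\in\D$.

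\begin{lemma}\label{Lem.str}
The map $\F=(\F_1,\F_2):\D\to H^2$ is smooth and bounded. It takes $H^{9/2}$-bounded subsets of $\D$ to $H^{7/2}$-bounded sets. Its derivative has the form
\begin{align}
\F_1'(U)\xi&=b\,\xi_1+b_2\,\xi_2+S_1\xi,\label{2.F1}\\
\F_2'(U)\xi&=\nabla\cdot(\mathbf b\,\xi_1+S_2\xi)+B\xi,\label{2.F2}
\end{align}
where $S_1$ and $S_2$ are smoothing, all ingredients are continuous in $U\in\D$, and
\begin{gather*}
\|b\|_3+\|\mathbf b\|_3+\|S_2\|_{\mathcal L(H^{-1},L^2)}+\|B\|_{\mathcal L(L^2,L^2)}\le C,\\
\|b_2\|_3+\|S_1\|_{\mathcal L(H^{-1},L^2)}\le C_\tau.
\end{gather*}
The mean value $\langle b\rangle$ is a smooth function of $U\in\D$. Its derivative extends to a functional on $L^2$ which is continuous in $U$ and has norm at most $C_\tau$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{Lem.diff}, because $v$ is two derivatives smoother than $U$. Next,
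$$
\tilde N=-\nabla\cdot(\tilde u\nabla\phi(v))-\nabla\cdot\big(u\nabla(\phi'(v)\tilde v)\big)+f_u\tilde u+f_v\tilde v.
$$
By \eqref{1.der}, the last three terms are bounded in $L^2$ by $C\|\xi\|$. Inserting Lemma \ref{Lem.der} into the first term, we get \eqref{2.F2} with $\mathbf b=ca^{-1}\nabla\phi(v)$. We also see that $\|\tilde N\|_{-2}\le C\|\xi\|_{-1}$. Thus the operators $\xi\mapsto P_K\tilde N$ and $\xi\mapsto A^{-1}(\tilde u+\tilde N)$ are smoothing.

By \eqref{2.F}, $F$ is a smooth pointwise function of $u$, $y$, $v$, $\nabla v$ and, if $\tau=0$, of $A^{-1}(u+N)$. The variations of all arguments except $u$ and $y$ are smoothing. So is the product of $P_K$ with multiplication by an $H^3$-function. This gives \eqref{2.F1} with
$$
b=1+a^{-1}\partial F/\partial u,\qquad b_2=\partial F/\partial y.
$$
The bound for $b$ is uniform in $\tau$ because $\|y/\tau\|_3\le C$ on $\D$. Finally, $b$ is a pointwise function of the same arguments, and the variations of all of them are bounded in $L^2$ by $C\|\xi\|$. This proves the assertion about $\langle b\rangle$.
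\end{proof}

\section{The Inertial Manifold}\label{s3}

We use the following definition. It refers to the original equation and not to a truncated one.

\begin{definition}\label{Def.IM}
Let $\B$ be a subset of the phase space and let $\beta>0$. A finite-dimensional $C^1$-submanifold $\M$ of the phase space is an \emph{inertial manifold for $\B$ with rate $\beta$} if:

1. Through every point of $\M$ there passes a solution which is defined for small $|t|$ and lies in $\M$. In a global chart of $\M$, these solutions satisfy a system of ODEs with a $C^1$ right-hand side.

2. Every solution which stays in $\B$ for all $t\in\R$ lies in $\M$.

3. There are $C$ and $t_0$ with the following property. For every solution $X(t)\in\B$, $t\ge0$, there is a solution $\bar X(t)\in\M$, $t\ge t_0$, whose distance from $X(t)$ in the phase space is at most $Ce^{-\beta t}$.
\end{definition}

In this section we consider a general system
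\begin{equation}\label{3.eq}
\Dt U+\A U=\F(U),\qquad \A=\operatorname{diag}(d_1A,\dots,d_mA),\quad d_i>0,
\end{equation}
in the phase space $L^2$. Given $R_1,\dots,R_m>0$, we put
$$
\B^*=\{U:\ \|U_i\|_5\le R_i/2\ \text{for all }i\},\qquad \D=\{U:\ \|U_i\|_3<C_0R_i\ \text{for all }i\}.
$$
For $\theta\notin\spec\A$ we introduce the norms
$$
\|\xi\|_*=\big\||\A-\theta|^{1/2}\xi\big\|,\qquad \|\xi\|_{-*}=\big\||\A-\theta|^{-1/2}\xi\big\|.
$$
They are dual to each other and are equivalent to the norms of $H^1$ and $H^{-1}$.

\begin{theorem}\label{Th.abs}
There is an absolute constant $\eb_0>0$ with the following property. Assume that:

(A) The maps $\F:\D\to H^2$ and $\alpha:\D\to\R$ are bounded and $C^1$. Their derivatives extend to elements of $\mathcal L(L^2,H^{-1})$ and $\mathcal L(L^2,\R)$ which are bounded and continuous on $\D$. The map $\F$ takes $H^{9/2}$-bounded sets to $H^{7/2}$-bounded sets.

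(B) For some $\delta>0$ there are arbitrarily large $\theta$ such that $\dist(\theta,\spec\A)\ge\delta$ and
\begin{equation}\label{3.B}
\big|\big(\F'(U)\xi-\alpha(U)\xi,\eta\big)\big|\le\eb_0\|\xi\|_*\|\eta\|_*,\qquad U\in\D,\quad \xi,\eta\in H^1.
\end{equation}
Then, for every $\beta>0$, system \eqref{3.eq} has an IM for $\B^*$ with rate $\beta$. This manifold is contained in $\D$, and the topologies of $L^2$ and $H^3$ coincide on it.
\end{theorem}

Condition (B) is a version of the spatial averaging principle \cite{MS}. Our proof combines a Fourier cut-off, adapted from \cite{K,KLSZ}, with the Perron method in weighted $L^2$-spaces \cite{Mi,An,Z}. The scalar $\alpha$ is removed by a change of time. Such changes were used for non-local diffusion coefficients in \cite{YCS}.

We start with the linear part of the Perron method. Let $P$ be the spectral projector of $\A$ for $(0,\theta)$, and let $Q=1-P$. The space $L^2_\theta(I,\cdot)$ consists of the functions $\xi$ such that $e^{\theta s}\xi(s)$ is square integrable on $I$.

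\begin{lemma}\label{Lem.per}
Let $I=\R$ or $I=\R_-$. Let $G(s,\cdot):H^1\to H^{-1}$ be measurable in $s$, with $G(\cdot,0)\in L^2_\theta(I,H^{-1})$ and
$$
\|G(s,\xi)-G(s,\eta)\|_{-*}\le\tfrac12\|\xi-\eta\|_*.
$$
Consider the equation $\partial_s\xi+\A\xi=G(s,\xi)$, with the extra condition $P\xi(0)=\zeta$ if $I=\R_-$. It has a unique solution in $L^2_\theta(I,H^1)$, and
$$
\|\xi\|_{L^2_\theta(I,H^1)}+\sup_{s\in I}e^{\theta s}\|\xi(s)\|\le C_\theta\big(\|G(\cdot,0)\|_{L^2_\theta(I,H^{-1})}+\|\zeta\|\big).
$$
\end{lemma}

\begin{proof}
For $\lambda\ne\theta$, the scalar equation $x'+\lambda x=h$ has a unique solution in $L^2_\theta(I)$, provided that we require $x(0)=0$ when $I=\R_-$ and $\lambda<\theta$. This solution is a convolution with a one-sided exponential, so its norm is at most $|\lambda-\theta|^{-1}$ times the norm of $h$. We sum over the eigenvectors of $\A$. The solution operator of the linear problem then has norm at most one from $L^2_\theta(I,\|\cdot\|_{-*})$ to $L^2_\theta(I,\|\cdot\|_*)$. After adding $e^{-\A s}\zeta$, the nonlinear problem is solved by a contraction with factor $1/2$. The pointwise bound follows because the equation also bounds $\partial_s\xi$ in $L^2_\theta(I,H^{-1})$.
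\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.abs}]
\emph{Step 1. The cut-off.} We split every component of $L^2$ into blocks. An eigenvector of $\A$ with eigenvalue at most $2\theta$ spans a block by itself. The other blocks are the spectral subspaces of $d_iA$ for the intervals $(2^j\theta,2^{j+1}\theta]$, $j\ge1$. We denote the projectors onto the blocks by $\Pi$, and write $R_\Pi=R_i$ for blocks in the $i$th component. Fix a smooth function $0\le\omega\le1$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
$$
W(U)=\sum_\Pi\omega\big(\|\Pi U\|_5/R_\Pi\big)\,\Pi U.
$$
Then $\|\Pi W(U)\|_5\le2R_\Pi$. Hence $\|W(U)_i\|_3^2\le4R_i^2\operatorname{Tr}A^{-2}$, so $W$ maps $L^2$ continuously into $\D$. Also $\|W(U)\|_{9/2}\le C_\theta$.

By dominated convergence, $W$ is G\^ateaux differentiable in $H^1$, and $W'(U)$ is strongly continuous with respect to $U\in L^2$. The operator $W'(U)$ preserves every block, and its norm there, measured in $H^5$, is at most $1+2\max|\omega'|$. Within a block, the quantities $\lambda$ and $|\lambda-\theta|$, where $\lambda$ runs over the eigenvalues of $\A$, vary by a factor of at most $3$. Therefore
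\begin{equation}\label{3.W}
\|W'(U)\xi\|_*\le C_W\|\xi\|_*
\end{equation}
with an absolute constant $C_W$. We take $\eb_0=1/(8C_W)$.

\emph{Step 2. The change of time.} Let $\theta\ge32\sup|\alpha|$, and put $\kappa(U)=1-\alpha(U)/\theta\in[1/2,3/2]$. In the time $s$ defined by $ds=\kappa(U)\,dt$, system \eqref{3.eq} becomes $\partial_sU+\A U=\mathcal H(U)$, where
$$
\mathcal H(U)=\A U+\kappa^{-1}\big(\F(U)-\A U\big)=\kappa^{-1}\Big(\F(U)-\frac\alpha\theta\,\A U\Big).
$$
A direct computation gives
$$
\mathcal H'(U)\xi=\kappa^{-1}\Big(\F'(U)\xi-\alpha\xi-\frac\alpha\theta(\A-\theta)\xi\Big)+\frac{\alpha'(U)\xi}{\theta\kappa^2}\big(\F(U)-\A U\big).
$$
We have $\|\xi\|\le\delta^{-1/2}\|\xi\|_*$, and $\F(U)-\A U$ is bounded in $L^2$ on $\D$. So \eqref{3.B} gives $\|\mathcal H'(U)\xi\|_{-*}\le(2\eb_0+C/\theta)\|\xi\|_*$, with $C$ independent of $\theta$. The truncated system is
\begin{equation}\label{3.prep}
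\partial_sU+\A U=\G(U):=\mathcal H(W(U)).
\end{equation}
The map $\G:H^1\to H^{-1}$ is bounded and G\^ateaux differentiable, and $\G'(U)$ is strongly continuous with respect to $U\in L^2$. By \eqref{3.W}, we may fix $\theta\ge2\beta$ so large that
\begin{equation}\label{3.half}
\|\G'(U)\xi\|_{-*}\le\tfrac12\|\xi\|_*.
\end{equation}
The Cauchy problem for \eqref{3.prep} is globally well posed in $L^2$. Indeed, $\|\xi\|_*\le\|(\A+\theta)^{1/2}\xi\|$, so the contraction argument of Lemma \ref{Lem.per} applies on $\R_+$ with $-\theta$ in place of $\theta$.

\emph{Step 3. The invariant graph.} For $\zeta\in PL^2$, let $U_\zeta\in L^2_\theta(\R_-,H^1)$ be the solution of \eqref{3.prep} with $PU_\zeta(0)=\zeta$. We set
$$
M(\zeta)=QU_\zeta(0),\qquad \M^*=\{\zeta+M(\zeta):\ \zeta\in PL^2\}.
$$
By uniqueness, $\M^*$ is strictly invariant and contains every complete trajectory which is bounded in $H^1$. Lemma \ref{Lem.per}, applied to differences, shows that $U_\zeta(s)\in L^2$ is Lipschitz continuous in $\zeta$ for every $s\le0$.

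To see that $M$ is $C^1$, let $\xi\in L^2_\theta(\R_-,H^1)$ solve $\partial_s\xi+\A\xi=G_0\xi$ with $P\xi(0)=h$, where $G_0=\G'(U_\zeta)$. The remainder $\varrho=\epsilon^{-1}(U_{\zeta+\epsilon h}-U_\zeta)-\xi$ satisfies
$$
\partial_s\varrho+\A\varrho=G_\epsilon\varrho+(G_\epsilon-G_0)\xi,\qquad P\varrho(0)=0,
$$
where $G_\epsilon(s)$ is the mean of $\G'$ over the segment from $U_\zeta(s)$ to $U_{\zeta+\epsilon h}(s)$. By dominated convergence, the last term tends to zero in $L^2_\theta(\R_-,H^{-1})$ as $\epsilon\to0$. So Lemma \ref{Lem.per} gives $\varrho(0)\to0$. The same argument shows that $\xi(0)$ is continuous in $\zeta$. Thus $M\in C^1(PL^2,L^2)$.

Now let $U(s)\in\B^*$, $s\ge0$, solve \eqref{3.prep}. Take a smooth function $\varphi$ which equals $0$ for $s\le0$ and $1$ for $s\ge1$. The function $\bar U=\varphi U+\xi$ solves \eqref{3.prep} on $\R$ if
$$
\partial_s\xi+\A\xi=\G(\varphi U+\xi)-\varphi\G(U)-\varphi'U.
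$$
For $\xi=0$, the right-hand side is bounded and vanishes for $s\ge1$. Lemma \ref{Lem.per} with $I=\R$ therefore yields a trajectory $\bar U(s)\in\M^*$ such that
\begin{equation}\label{3.track}
\|U(s)-\bar U(s)\|\le C_\theta e^{-\theta s},\qquad s\ge1.
\end{equation}

\emph{Step 4. Removing the cut-off.} For every block in $QL^2$,
$$
\Pi M(\zeta)=\int_{-\infty}^0e^{\A s}\,\Pi\G(U_\zeta(s))\,ds.
$$
Since $\F(W(U))$ is bounded in $H^{7/2}$, for the $j$th dyadic block this gives
$$
\|\Pi M(\zeta)\|_5\le C_\theta2^{-j/4}+8\theta^{-1}\sup|\alpha|\,R_\Pi\le C_\theta2^{-j/4}+R_\Pi/4.
$$
Consequently $M$ is bounded in $H^4$ and, by interpolation, continuous in $H^3$. Moreover, $\|\Pi M(\zeta)\|_5\le R_\Pi$ for all $\zeta$ and all blocks outside a fixed finite set. On the blocks of this finite set, the norms of $L^2$ and $H^5$ are equivalent. So, for a small $\epsilon>0$, we have $W(U)=U$ on
$$
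\M:=\{U\in\M^*:\ \dist_{L^2}(U,\B^*)<\epsilon\}.
$$
This set is open in $\M^*$. Trajectories in it are, after the change of time, solutions of \eqref{3.eq}. In the chart $\zeta=PU$ they satisfy
$$
\Dt\zeta+\A\zeta=P\F(\zeta+M(\zeta)).
$$
The right-hand side is $C^1$ by (A), since $M$ is continuous in $H^3$ and $C^1$ in $L^2$. As $W(U)=U$ on $\B^*$ as well, properties 1 and 2 of Definition \ref{Def.IM} hold.

It remains to return to the time $t$ in \eqref{3.track}. Let $U$ be a solution of \eqref{3.eq} in $\B^*$, written in the time $s$, and let $t(s)=\int_0^s\kappa(U)^{-1}ds'$. We have $\bar U(s)\in\M$ for $s\ge s_0$, with $s_0$ independent of $U$. Put
$$
\bar t(s)=t(s)+\int_s^\infty\big(\kappa(U)^{-1}-\kappa(\bar U)^{-1}\big)\,ds'.
$$
Then $d\bar t/ds=\kappa(\bar U)^{-1}$, so $\bar U$ solves \eqref{3.eq} as a function of $\bar t$. Since $\alpha$ is Lipschitz in $L^2$, we have $|\bar t(s)-t(s)|\le C_\theta e^{-\theta s}$. Since $\Dt U$ is bounded in $L^2$ and $s\ge t(s)/2$, the two solutions of \eqref{3.eq} differ by at most $C_\theta e^{-\theta t/2}$ at the same time $t$. This is property 3, and the theorem is proved.
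\end{proof}

\section{The Choice of the Spectral Level}\label{s4}

Our next task is to verify condition (B) for \eqref{2.sys}. For a scalar function $\xi$ and $d>0$ we write $|\xi|_d=\||dA-\theta|^{1/2}\xi\|$. Let $0<\gamma\le\theta$ and $\dist(\theta,\spec dA)\ge\gamma$. The inequalities $d\lambda\le\theta+|d\lambda-\theta|$ and $\theta\le d\lambda+|d\lambda-\theta|$ give
\begin{equation}\label{4.norms}
\|\xi\|^2\le\frac1\gamma|\xi|_d^2,\qquad \|\xi\|_1^2\le\frac{2\theta}{d\gamma}|\xi|_d^2,\qquad \|\xi\|_{-1}^2\le\frac{1+d/\gamma}\theta|\xi|_d^2.
\end{equation}
Let $b_{>\rho}$ be the part of the Fourier series of $b$ with frequencies $|l|>\rho$. For $n\le3$,
\begin{equation}\label{4.tail}
\|b_{>\rho}\|_{L^\infty}\le C\rho^{-1}\|b\|_3.
\end{equation}
The following lemma expresses the absence of resonances between components with different diffusion rates.

\begin{lemma}\label{Lem.res}
Let $d_1\ne d_2$, and let the distance from $\theta$ to the spectra of $d_1A$ and $d_2A$ be at least $\gamma\ge\delta>0$. Let $\Lambda$ be $\partial_{x_k}$ or $A^{1/2}$. Then
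\begin{align}
|(b\xi,\Lambda\eta)|&\le C(d_2\gamma)^{-1/2}\|b\|_3\,|\xi|_{d_1}|\eta|_{d_2},\label{4.res1}\\
|(b\xi,\eta)|&\le C\theta^{-1/2}\|b\|_3\,|\xi|_{d_1}|\eta|_{d_2}.\label{4.res0}
\end{align}
The constant $C$ depends only on $\delta,d_1,d_2,\Omega$. It is independent of $d_2$ if $d_1=1$ and $d_2\ge4$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ such that the intervals $I_i=d_i^{-1}[1-\epsilon,1+\epsilon]$, $i=1,2$, are disjoint. If $d_1=1$ and $d_2\ge4$, we take $\epsilon=1/4$. Let $\xi'$ and $\eta'$ be the spectral components of $\xi$ and $\eta$, with respect to $A$, in $\theta I_1$ and $\theta I_2$. Put $\xi''=\xi-\xi'$ and $\eta''=\eta-\eta'$. Normalize $\|b\|_3=|\xi|_{d_1}=|\eta|_{d_2}=1$. Then
$$
\|\xi''\|+\|\eta''\|\le C\theta^{-1/2},\qquad \|\Lambda\eta''\|\le Cd_2^{-1/2},\qquad \|\Lambda\eta'\|\le C\Big(\frac\theta{d_2\gamma}\Big)^{1/2},
$$
while $\|\xi\|$ and $\|\eta\|$ are at most $\gamma^{-1/2}$. Hence $(b\xi,\Lambda\eta'')$ and $(b\xi'',\Lambda\eta')$ are bounded by $C(d_2\gamma)^{-1/2}$.

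The frequencies of $\xi'$ and $\eta'$ are at distance greater than $\rho=c_0\theta^{1/2}$ from each other, where $c_0>0$ is determined by $I_1$ and $I_2$. So in $(b\xi',\Lambda\eta')$ we may replace $b$ by $b_{>\rho}$. By \eqref{4.tail}, this term is at most $Cd_2^{-1/2}\gamma^{-1}$. This proves \eqref{4.res1}. The same splitting gives \eqref{4.res0}.
\end{proof}

We need two facts from number theory.

(N1) A positive definite binary quadratic form with integer coefficients represents only $o(X)$ integers up to $X$, as $X\to\infty$. This is due to Landau and Bernays \cite{Be}.

(N2) For all $k,\rho>0$ there are arbitrarily large $X$ such that $|l-l'|>\rho$ for any distinct $l,l'\in\mathbb Z^3$ with $|l|^2,|l'|^2\in[X-k,X+k]$. This is due to Mallet-Paret and Sell \cite{MS}, see also \cite{Z}.

\begin{lemma}\label{Lem.theta}
Let $\Omega$ be a rectangle or a three-dimensional cube. There is $\delta=\delta(\Omega)>0$ such that, for all $k,\rho>0$ and $\tau\in[0,1/4]$, there are arbitrarily large $\theta$ with the following properties:

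1. $\dist(\theta,\spec A)\ge\delta$ and, if $\tau>0$, $\dist(\theta,\spec\tau^{-1}A)\ge\delta/\tau$.

2. Any two distinct points of the shell $\{l\in\Gamma:\ |1+|l|^2-\theta|\le k\}$ are at distance greater than $\rho$.
\end{lemma}

\begin{proof}
Let $n=2$. Then $A$ has at most $C_1X$ eigenvalues below $X$. For large $X$, each of the two conditions in 1 excludes a subset of $[X,2X]$ of measure at most $6C_1\delta X$. We take $\delta=1/(24C_1)$. If $l$ and $l+j$ lie in the shell and $0<|j|\le\rho$, then $|2l\cdot j+|j|^2|\le2k$. Thus $l$ belongs to one of finitely many fixed strips. These strips contain $O(X^{1/2})$ lattice points with $|l|^2\le3X$. So condition 2 excludes a set of measure $O(X^{1/2})$, and some $\theta\in[X,2X]$ remains.

Let $n=3$. Then $\Gamma=h\mathbb Z^3$ and $\spec A\subset1+h^2\mathbb Z$ for some $h>0$. Put $\ell=h^2/\tau$ if $\tau>0$, and $\ell=h^2$ if $\tau=0$. By (N2), applied with a wider shell, there are arbitrarily distant intervals of length $\ell$ on which 2 holds for every $\theta$. The conditions in 1 exclude from such an interval a set of measure at most $6\delta\ell/h^2$. We take $\delta=h^2/8$.
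\end{proof}

We can now prove the existence of IMs for general nonlinearities.

\begin{theorem}\label{Th.gen}
Let $\phi$ and $f$ be smooth and let $R>0$. Assume one of the following:

(a) $n=2$, the number $L_1^2/L_2^2$ is rational, and $\tau\ge0$, $\tau\ne1$;

(b) $\Omega$ is any rectangle or a three-dimensional cube, and $0\le\tau\le\tau_0$, where $\tau_0=\tau_0(R,\phi,f,\Omega)>0$.

\noindent Then, for every $\beta>0$, system \eqref{KS} has an IM for $\B_R$ with rate $\beta$ in the space $\Phi$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{Th.abs} to \eqref{2.sys}, with $d_1=1$, $d_2=1/\tau$ and $R_2=\tau R_1$. By \eqref{1.R}, $E(\B_R)\subset\B^*$. By Lemma \ref{Lem.str}, condition (A) holds both for $\alpha=0$ and for $\alpha=\langle b\rangle$. To check (B), let $\|\xi\|_*=\|\eta\|_*=1$. If $\tau=0$, the terms with $\xi_2$ or $\eta_2$ below are absent.

\emph{Case (a).} We take $\alpha=0$. By (N1), the spectrum of $\A$ has $o(X)$ distinct points below $X$. So there are arbitrarily large $\theta$ for which $\gamma=\dist(\theta,\spec\A)$ is arbitrarily large. The operators $\F_1'$ and $B$ are bounded in $L^2$, so they contribute at most $C_\tau/\gamma$ to \eqref{3.B}. By \eqref{4.res1} and \eqref{4.norms},
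$$
|(\mathbf b\,\xi_1,\nabla\eta_2)|+|(S_2\xi,\nabla\eta_2)|\le C_\tau\gamma^{-1/2}+C\|\xi\|_{-1}\|\eta_2\|_1\le C_\tau\gamma^{-1/2}.
$$
Thus \eqref{3.B} holds if $\gamma$ is large enough.

\emph{Case (b).} We take $\alpha=\langle b\rangle$ and $\tau\le1/4$, and we choose $\theta$ by Lemma \ref{Lem.theta}. For large $\theta$, estimates \eqref{4.norms} give
$$
\|\xi\|+\|\eta\|\le C,\quad \|\xi\|_{-1}\le C\theta^{-1/2},\quad \|\eta_2\|\le C\tau^{1/2},\quad \|\eta_2\|_1\le C\tau\theta^{1/2}.
$$
Together with \eqref{2.F2} and \eqref{4.res1}, this yields
$$
\big|\big(\F_2'(U)\xi-\alpha\xi_2,\eta_2\big)\big|\le C\tau^{1/2},
$$
where $C$ is independent of $\tau$, $k$, $\rho$ and $\theta$. We choose $\tau_0$ so that $C\tau_0^{1/2}\le\eb_0/2$, and fix $\tau\le\tau_0$. By \eqref{4.res0},
$$
|(b_2\xi_2,\eta_1)|+|(S_1\xi,\eta_1)|\le C_\tau\theta^{-1/2}.
$$
It remains to estimate $((b-\alpha)\xi_1,\eta_1)$. The parts of $\xi_1$ and $\eta_1$ with frequencies outside the shell of Lemma \ref{Lem.theta} have $L^2$-norm at most $k^{-1/2}$. For the parts inside the shell we may replace $b-\alpha$ by $b_{>\rho}$, because $b-\alpha$ has zero mean and distinct points of the shell are more than $\rho$ apart. By \eqref{4.tail},
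$$
|((b-\alpha)\xi_1,\eta_1)|\le C(k^{-1/2}+\rho^{-1}).
$$
We take $k$ and $\rho$ large, and then $\theta$ large. This gives \eqref{3.B}.

In both cases we obtain an IM for \eqref{2.sys}. By Lemma \ref{Lem.diff}, its image under $E^{-1}$ is an IM for \eqref{KS} with the modified function $\phi$. We keep only the open part of it on which $v$ takes values in the interval where $\phi$ was not changed. Since $H^2\subset C$, the tracking solutions lie in this part after a uniformly bounded time. The theorem is proved.
\end{proof}

\begin{remark}\label{Rem.graph}
In the variables $(w,y)$ the manifold is an open part of the graph $\M^*$. This graph is a global, strictly invariant IM of the truncated system \eqref{3.prep}, which is the form in which such results are usually stated. In case (a) no change of time is involved. We do not claim that the tracking solutions are non-negative.
\end{remark}

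\section{Logistic Growth and More General Systems}\label{s5}

To deduce Theorem \ref{Th.main}, we need an absorbing set of the form \eqref{1.B}. The estimates below follow \cite{OTYM,TW,YCJZ}. We include them because $R$ has to be independent of small $\tau$.

\begin{proposition}\label{Prop.dis}
Let \eqref{logistic} hold. If $n=3$, assume that either $\tau=0$ and $\mu>\chi/3$, or $0<\tau\le1$ and $\mu>\mu_0(\Omega)\chi$. Then every solution with non-negative data in $H^3\times H^5$ is global and non-negative. It stays in $\B_R$ after a time which is uniform on bounded sets of data. The radius $R$ does not depend on the data, and it can be taken the same for all admissible $\tau\le1$.
\end{proposition}

\begin{proof}
Local existence, smoothness for $t>0$ and non-negativity are standard. The estimates below also exclude blow-up on finite intervals. We call a quantity \emph{controlled} if, for large $t$, it is bounded by a constant which is independent of the data and of $\tau\le1$. Integration of the first equation shows that $\|u\|_{L^1}$ and $\int_t^{t+1}\|u\|^2ds$ are controlled. For $p>1$,
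\begin{equation}\label{5.Lp}
\frac1p\frac d{dt}\int u^p+(p-1)\int u^{p-2}|\nabla u|^2=-\frac{p-1}p\chi\int u^p\Delta v+r\int u^p-\mu\int u^{p+1}.
\end{equation}
We first show that $\|u\|_{L^p}$ is controlled for some $p>n/2$.

Let $n=2$. The inequality $\tau\frac d{dt}\|v\|_1^2+\|Av\|^2\le\|u\|^2$ controls $\int_t^{t+1}\|Av\|^2ds$. We use \eqref{5.Lp} with $p=2$ and the inequality $\|u\|_{L^4}^2\le C\|u\|\|u\|_1$. This gives $\frac d{dt}\|u\|^2\le C(1+\|Av\|^2)\|u\|^2$, and the uniform Gronwall lemma controls $\|u\|$.

Let $n=3$. Note that $-\Delta v\le Av$. If $\tau=0$, then $Av=u$, and we choose $p>3/2$ with $(p-1)\chi/p<\mu$ in \eqref{5.Lp}. If $0<\tau\le1$, we apply maximal $L^3$-regularity \cite{HP} to $e^{t/3}v$ in the time $t/\tau$. It gives
$$
\Big(\int_0^te^s\|Av\|_{L^3}^3ds\Big)^{1/3}\le C_*\Big(\int_0^te^s\|u\|_{L^3}^3ds\Big)^{1/3}+C\|v(0)\|_5,
$$
with $C_*$ independent of $\tau$ and $t$. We multiply \eqref{5.Lp} with $p=2$ by $e^t$, integrate in time and use H\"older's inequality. This controls $\|u\|$ if $\mu>\mu_0\chi$, where $\mu_0=C_*/2$.

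Now we bootstrap. The kernel $\tau^{-1}e^{-tA/\tau}$ in the Duhamel formula for $v$ has time integrals which do not depend on $\tau$. So $\nabla v$ is controlled in $L^q$ for some $q>n$. In the Duhamel formula for $u\ge0$ we use that $(r+1)u-\mu u^2\le C$. By the heat kernel estimates, control of $u$ in $L^p$ then implies control in $L^{p_1}$ whenever $1/p_1>1/p-(1/n-1/q)$. After finitely many steps, $u$ is controlled in $L^\infty$. Next, control of $u$ in $C^\sigma$ gives control of $\nabla v$, and then of $u$, in $C^{\sigma'}$ for all $\sigma'<\sigma+1$. Hence $u$, $v$ and $\Dt u$ are controlled in every $H^\sigma$. Finally, $\Dt v$ solves $\tau\Dt(\Dt v)+A\Dt v=\Dt u$, so it is controlled in $H^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
By Proposition \ref{Prop.dis}, the non-negative part of $\B_R$ is a compact absorbing set in $H^3\times H^5$. So the global attractor exists and consists of complete trajectories in $\B_R$. Since $R$ is the same for all small $\tau$, Theorem \ref{Th.gen} applies in each of the three cases.
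\end{proof}

We turn to systems with several species $u_i$ and several signals $v_j$:
\begin{equation}\label{5.multi}
\begin{cases}
\Dt u_i=d_i\Delta u_i-\nabla\cdot(u_i\nabla\phi_i(v))+f_i(u,v),\\
\Dt v_j=D_j\Delta v_j+g_j(u,v).
\end{cases}
\end{equation}
Here $d_i,D_j>0$ and all nonlinearities are smooth. This class includes attraction-repulsion, prey-taxis and signal consumption models. Solutions are assumed to be continuous in $H^3\times H^4$.

\begin{theorem}\label{Th.multi}
Let $n=2$, let $L_1^2/L_2^2$ be rational, and let $d_i\ne D_j$ for all $i,j$. Then, for every bounded set $\B\subset H^5\times H^6$ and every $\beta>0$, system \eqref{5.multi} has an IM for $\B$ with rate $\beta$ in the space $L^2\times H^1$.
\end{theorem}

\begin{proof}
Put $w_i=e^{-\phi_i(v)/(2d_i)}u_i$ and $y_j=A^{1/2}v_j$. The computation which led to \eqref{2.z} now gives
\begin{align*}
\Dt w_i+d_iAw_i&=\sum_jh_{ij}(w,v)\Delta v_j+h_i(w,v,\nabla v),\\
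\Dt y_j+D_jAy_j&=A^{1/2}\hat g_j(w,v),
\end{align*}
with smooth functions $h_{ij}$, $h_i$ and $\hat g_j$. Condition (A) holds with $\alpha=0$ for any radii. On $\D$, the form $(\F'(U)\xi,\eta)$ is the sum of a form bounded in $L^2$ and of terms
$$
(b\,\eta_{w_i},A^{1/2}\xi_{y_j}),\qquad (b\,\xi_{w_i},A^{1/2}\eta_{y_j}),
$$
with coefficients $b$ bounded in $H^3$. By (N1), the distance $\gamma$ from $\theta$ to $\spec\A$ can be made arbitrarily large. By \eqref{4.res1}, the whole form is at most $C\gamma^{-1/2}\|\xi\|_*\|\eta\|_*$. So Theorem \ref{Th.abs} applies.

The change of variables is a diffeomorphism from $H^3\times H^4$ onto $H^3\times H^3$. Its derivative extends to an isomorphism from $L^2\times H^1$ onto $L^2\times L^2$, which depends continuously on the point. This isomorphism and its inverse are bounded on bounded sets. Since the topologies of $L^2$ and $H^3$ coincide on the manifold, its preimage is the required IM.
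\end{proof}

\begin{remark}\label{Rem.equal}
Let $U_0\in\B^*$ be an equilibrium. By \eqref{3.half}, the linearization at $U_0$ has no spectrum on the line $\operatorname{Re}z=-(\theta-\alpha(U_0))$. Thus our manifolds come with separating lines which depend continuously on the equilibrium and lie arbitrarily far to the left. For $\tau=1$ such lines need not exist.

Indeed, let $n=2$, $\tau=1$, $\phi(v)=v$ and $f=0$. Consider the equilibria $u=v=m\in[m_1,m_2]$, where $0<m_1<m_2$. A real number $-\theta$ is an eigenvalue of the linearization whenever the spectrum of $-\Delta$ contains a root of
$$
\lambda^2-(2\theta-1+m)\lambda+\theta(\theta-1)=0.
$$
Suppose that $\theta(m)$ is continuous, that $\theta(m_1)$ is large, and that $-\theta(m)$ is never an eigenvalue. Then each of the two roots stays in one gap of $\spec(-\Delta)$, so it varies by $O(\theta^{1/4})$. Taking the sum of the roots, we see that $\theta(m)$ varies by $O(\theta^{1/4})$ as well. But the difference of the roots is $(4m\theta+(m-1)^2)^{1/2}$, and it varies by an amount of order $\theta^{1/2}$. This is a contradiction.

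The argument does not exclude manifolds of small dimension, or manifolds without spectral separation. Whether \eqref{KS}, \eqref{logistic} always has an IM for $\tau=1$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ATEYM} M. Aida, T. Tsujikawa, M. Efendiev, A. Yagi and M. Mimura, \emph{Lower estimate of the attractor dimension for a chemotaxis growth system}, J. London Math. Soc. 74 (2006), 453--474.

\bibitem{An} M. Anikushin, \emph{Frequency theorem for parabolic equations and its relation to inertial manifolds theory}, J. Math. Anal. Appl. 505 (2022), 125454.

\bibitem{Be} P. Bernays, \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen Diskriminante}, Dissertation, G\"ottingen, 1912.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013), 199--226.

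\bibitem{FST} C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.

\bibitem{HP} M. Hieber and J. Pr\"uss, \emph{Heat kernels and maximal $L^p$--$L^q$ estimates for parabolic evolution equations}, Comm. Partial Differential Equations 22 (1997), 1647--1669.

\bibitem{KS} E. Keller and L. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{K} A. Kostianko, \emph{Inertial manifolds for the 3D modified-Leray-$\alpha$ model with periodic boundary conditions}, J. Dynam. Differential Equations 30 (2018), 1--24.

\bibitem{KLSZ} A. Kostianko, X. Li, C. Sun and S. Zelik, \emph{Inertial manifolds via spatial averaging revisited}, SIAM J. Math. Anal. 54 (2022), 268--305.

\bibitem{KZ1} A. Kostianko and S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part I: Dirichlet and Neumann boundary conditions}, arXiv:1602.00301.

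\bibitem{KZ2} A. Kostianko and S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions}, arXiv:1702.08559.

\bibitem{Ku} I. Kukavica, \emph{Inertial manifolds for second-order parabolic equations in one space dimension}, arXiv:2611.39185.

\bibitem{MS} J. Mallet-Paret and G. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.

\bibitem{Mi} M. Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991), 437--456.

\bibitem{OTYM} K. Osaki, T. Tsujikawa, A. Yagi and M. Mimura, \emph{Exponential attractor for a chemotaxis-growth system of equations}, Nonlinear Anal. 51 (2002), 119--144.

\bibitem{PH} K. Painter and T. Hillen, \emph{Spatio-temporal chaos in a chemotaxis model}, Phys. D 240 (2011), 363--375.

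\bibitem{TW} J. I. Tello and M. Winkler, \emph{A chemotaxis system with logistic source}, Comm. Partial Differential Equations 32 (2007), 849--877.

\bibitem{V1} J. Vukadinovi\'c, \emph{Inertial manifolds for a Smoluchowski equation on the unit sphere}, Comm. Math. Phys. 285 (2009), 975--990.

\bibitem{V2} J. Vukadinovi\'c, \emph{Global dissipativity and inertial manifolds for diffusive Burgers equations with low-wavenumber instability}, Discrete Contin. Dyn. Syst. 29 (2011), 327--341.

\bibitem{W} M. Winkler, \emph{Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source}, Comm. Partial Differential Equations 35 (2010), 1516--1537.

\bibitem{YCJZ} C. Yang, X. Cao, Z. Jiang and S. Zheng, \emph{Boundedness in a quasilinear fully parabolic Keller--Segel system of higher dimension with logistic source}, J. Math. Anal. Appl. 430 (2015), 585--591.

\bibitem{YCS} X. Yang, A. N. Carvalho and C. Sun, \emph{Inertial manifolds for the nonlocal parabolic problem}, arXiv:2608.00197.

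\bibitem{Z} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1245--1327.

\end{thebibliography}

\end{document}
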